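\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{proposition}{Proposition}[section]

\title{Uniqueness of codes using double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
With the help of semidefinite programming, Brouwer and Polak proved that the
constant weight codes attaining $A(23,8,11)=1288$, $A(22,8,11)=672$ and
$A(22,8,10)=616$ are unique. We prove the first case by hand, including the
upper bound, by counting triples of code words in two ways. For the two codes
of length~$22$ our simplification is partial: we reduce uniqueness by hand to
the absence of distance~$14$, for which we still rely on their computation.

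They also found by computer that there are $15$ inequivalent binary codes of
length~$20$, size~$256$ and minimum distance~$8$ in which $4$ divides every
distance. We give a short computer-free proof.

\section{Introduction}

We identify a word in $\F_2^n$ with its support, and write $\wt(x)$ for its
weight, $d_H(x,y)=\wt(x+y)$ for Hamming distance, and $\one$ for the all-ones
word. An \emph{$(n,d)$-code} is a subset of $\F_2^n$ whose distinct words are
at distance at least~$d$. It is an \emph{$(n,d,w)$-code} if all its words have
weight~$w$, and $A(n,d,w)$ is the largest size of such a code. The
\emph{distance distribution} of a code $C$ is given by
$a_i:=|C|^{-1}|\{(x,y)\in C^2 : d_H(x,y)=i\}|$.

The values $A(23,8,11)=1288$ (Schrijver~\cite{schrijver}) and
$A(22,8,11)=672$, $A(22,8,10)=616$ (Polak~\cite{polak}) were found by
semidefinite programming. Brouwer and Polak~\cite{bp} proved that the optimal
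codes are unique up to coordinate permutations. Their proof extracts
information from numerical dual solutions of five semidefinite programs, with
an error analysis.

Here we replace the program for length~$23$ by the elementary inequality
\begin{equation}\label{key}
14a_8+3a_{10}\le 4620 .
\end{equation}
Together with one polynomial of degree~$4$, it gives both the bound $1288$ and
uniqueness. Strengthening Delsarte's bound~\cite{delsarte} by constraints on
the words near a given code word is a classical idea, see~\cite{bbmos,avz},
and our local estimates are counts in the style of Johnson~\cite{johnson}. We
have not found~\eqref{key}, or a computer-free proof of $A(23,8,11)=1288$, in
the literature.

For length~$22$ we fall short of an independent proof. We show by hand that an
optimal code with $a_{14}=0$ is unique, which removes two more of the five
programs. The fact that optimal codes do have $a_{14}=0$ is proved
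in~\cite{bp} with the two remaining programs, which are the largest ones, and
we do not reprove it. No other part of this paper depends on a computer
calculation or on a result of~\cite{bp}.

Finally, $(20,8)$-codes have at most $256$ words~\cite{gms}, and in~\cite{bp}
those of size $256$ with all distances divisible by~$4$ are classified using
linear programming, the list of self-dual codes of length~$20$, and an
isomorphism computation on $2^{16}$ codes. We recover the $15$ classes as
$6+6+3$ orbits of Boolean functions on $\F_4^2$.

\section{The linear programming upper bound}

We recall the form of Delsarte's method~\cite{delsarte} that we need. Let $N$
be $\F_2^n$ or the set of its words of weight~$w$, where $0<w<n$. Put
$\chi_v(x):=(-1)^{|v\cap x|}$. For words $x,y$ let
\[
t:=n-2d_H(x,y),\qquad K_k:=\sum_{\wt(v)=k}\chi_v(x)\chi_v(y).
\]
Then $K_k$ is the $k$-th elementary symmetric function of $n$ signs with
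sum~$t$. It is a polynomial of degree $k$ in~$t$, and
\[
K_0=1,\qquad K_1=t,\qquad 2K_2=t^2-n,\qquad 6K_3=t^3-(3n-2)t.
\]
Call $g=\sum_{k=0}^m c_kK_k$ \emph{positive} if $c_1,\dots,c_m>0$. Expanding
the powers of a sum of signs shows that a polynomial in $t$ with positive
coefficients is positive in this sense.

For nonempty $C\subseteq N$, let $\langle g\rangle_C$ be the mean of $g$ over
$C\times C$, and let $\widehat C(v)$ be the mean of $\chi_v$ over~$C$. We say
that $C$ has \emph{strength $m$} if $\widehat C(v)=\widehat N(v)$ whenever
$\wt(v)\le m$.

\begin{proposition}\label{lp}
If $g$ is positive of degree $m$, then
$\langle g\rangle_C\ge\langle g\rangle_N$. In case of equality, $C$ has
strength~$m$, and $\langle h\rangle_C=\langle h\rangle_N$ for all polynomials
$h$ of degree at most~$m$.
\end{proposition}

\begin{proof}
By symmetry, the mean of $K_k$ over $y\in N$ is the same for all $x\in N$.
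Averaging over $x\in C$ and over $x\in N$ gives
$\sum\widehat C(v)\widehat N(v)=\sum\widehat N(v)^2$, with sums over the $v$
of weight~$k$. Therefore
\[
\langle K_k\rangle_C-\langle K_k\rangle_N
=\sum_{\wt(v)=k}\bigl(\widehat C(v)^2-\widehat N(v)^2\bigr)
=\sum_{\wt(v)=k}\bigl(\widehat C(v)-\widehat N(v)\bigr)^2 ,
\]
and all assertions follow.
\end{proof}

\section{Self-orthogonal codes}

A linear code is \emph{doubly even} if $4$ divides all its weights. Such a
code is self-orthogonal. A set of words spans a doubly even code if $4$
divides their weights and their mutual distances. We use the following
standard facts~\cite[Chapters 19 and 20]{ms}.
\begin{itemize}
\item Doubly even self-dual codes of length $n$ exist only if $8\mid n$. In
that case every doubly even code of length $n$ is contained in one.
\item Up to coordinate permutations, the extended Golay code $G$ is the only
linear code of length~$24$, dimension~$12$ and minimum distance~$8$. It is
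doubly even, has $2576$ words of weight~$12$, and has a $5$-transitive
automorphism group.
\end{itemize}
For $(n,w)=(23,11)$, $(22,11)$, $(22,10)$, take the prefix $\pi=1$, $10$, $11$
respectively, and put
\[
G_\pi:=\{x\in\F_2^n : \pi x\in G,\ \wt(x)=w\}.
\]
By $2$-transitivity these $(n,8,w)$-codes have $1288$, $672$ and $616$ words.
The next proposition recognizes all three at once. The step about filling
more than half of a coset is taken from~\cite{bp}.

\begin{proposition}\label{recognize}
For these $n,w,\pi$, let $C$ be an $(n,8,w)$-code of size $|G_\pi|$ and
strength~$3$ in which $4$ divides every distance. Then $C=G_\pi$ up to a
coordinate permutation.
\end{proposition}

\begin{proof}
The words $\pi x$ with $x\in C$ lie in a doubly even self-dual code $F$ of
length~$24$. Let $F_0\subseteq\F_2^n$ be obtained by taking the words of $F$
with zero prefix and deleting the prefix. Since $F^\perp=F$ has no words of
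weight $1$ or~$2$, we have $|F_0|=2^{n-12}$. Now $C$ fills more than half of a
coset of $F_0$, so $C$ meets $u+C$ for every $u\in F_0$. Hence $F_0$ has no
word of weight~$4$.

Suppose that $\sigma v\in F$ has weight~$4$ and nonzero prefix~$\sigma$. Then
$\wt(v)\in\{2,3\}$, and $\chi_v$ is constant on $C$ because $\sigma v$ is
orthogonal to every $\pi x$. But strength~$3$ gives
$|\widehat C(v)|=|\widehat N(v)|<1$, a contradiction.

So $F$ has minimum distance~$8$. By $2$-transitivity, some permutation fixing
the prefix coordinates maps $F$ to~$G$. It maps $C$ into $G_\pi$, hence onto
it.
\end{proof}

\section{Constant weight codes}

\subsection{$A(23,8,11)$}

\begin{proposition}\label{count}
Every $(23,8,11)$-code satisfies $14a_8+3a_{10}\le4620$, with equality only
if $a_{10}=0$.
\end{proposition}

\begin{proof}
Let $C$ be such a code, of size~$M$. Distinct code words share at most $7$
points; call them \emph{adjacent} if they share exactly~$7$. For a $6$-set $Y$
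of coordinates, consider the graph induced on the code words containing~$Y$.
Let it have $m$ vertices, $e$ edges, $j=\binom m2-e$ non-edges, and $\tau$
triples of vertices inducing a connected subgraph. Since $\binom{11}6=462$,
\begin{equation}\label{sums}
\sum_Y m=462M,\qquad \sum_Y 2e=7Ma_8,\qquad \sum_Y 2j=Ma_{10}.
\end{equation}
We bound the number of connected triples first from above and then from
below.

\medskip\noindent\emph{Upper bound.}
Fix $x\in C$ and an $8$-set $X\subset x$. Let $Z(x,X)$ consist of the $k$ code
words $z$ adjacent to $x$ with $x\cap z\subset X$. Any two of them share at
least $6$ points of~$X$. So the sets $z\setminus x$ are $4$-subsets of a
$12$-set that pairwise share at most one point. Let $p$ be the number of
disjoint pairs among them. We claim that
\begin{equation}\label{local}
4p\le k(8-k).
\end{equation}
If the $i$-th of the $12$ points lies in $r_i$ of these sets, then
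$\sum r_i=4k$ and $\sum\binom{r_i}2=\binom k2-p$. The inequality
$\sum r_i^2\ge(4k)^2/12$ gives $6p\le k(9-k)$. This proves \eqref{local} for
$k\le6$ and excludes $k>9$. If $k=9$, then $p=0$. But two of the nine words
would meet $X$ in the same $7$-set and so be disjoint outside~$x$, which is a
contradiction. Finally, $\binom r2\ge2r-3$ gives $p\le\binom k2-8k+36$, so
$p\le1$ for $k=7$ and $p=0$ for $k=8$. This proves~\eqref{local}.

Give a pair in $Z(x,X)$ weight $3$ if its words are disjoint outside~$x$, and
weight $1$ otherwise. By \eqref{local} the total weight in $Z(x,X)$ is
$\binom k2+2p\le 7k/2$. Each neighbour of $x$ lies in four sets $Z(x,X)$, so
the total weight over all $(x,X)$ is at most $14Ma_8=\sum_Y4e$.

Assign the weight of $\{z,z'\}\subseteq Z(x,X)$ to the triple $\{x,z,z'\}$.
The triples counted by $\sum_Y\tau$ are of three kinds.
\begin{itemize}
\item A triangle with $6$ common points is counted once. Each of its three
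words can serve as~$x$, so it receives weight~$3$.
\item An induced path with $6$ common points is counted once. Its ends are
disjoint outside its middle word, so it receives weight~$3$.
\item A triangle with $7$ common points is counted $7$ times. There are three
choices of $x$ and then four of~$X$, so it receives weight
$3\cdot4\cdot3\ge3\cdot7$.
\end{itemize}
We conclude that
\begin{equation}\label{upper}
\sum_Y(3\tau-4e)\le0.
\end{equation}

\noindent\emph{Lower bound.}
Fix~$Y$. A triple that is not connected contains two non-edges, and these
determine it. So $\tau\ge\binom m3-\binom j2$. Using \eqref{sums} and
\eqref{upper}, and then substituting $e=\binom m2-j$, we obtain
\begin{align}
M(4620-14a_8-3a_{10})&=\sum_Y(10m-4e-6j)\ \ge\ \sum_Y(10m-8e-6j+3\tau)\notag\\
&\ge\frac12\sum_Y\bigl(m(m-5)(m-6)+j(7-3j)\bigr).\label{final}
\end{align}
After deleting $Y$, the $m$ words become $5$-subsets of a $17$-set that
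pairwise share at most one point, and $e$ counts the intersecting pairs.
Summing $\binom r2\ge r-1$ and $\binom r2\ge2r-3$ over the $17$ points gives
\[
e\ge5m-17,\qquad e\ge10m-51.
\]
Eight such sets would have at least $29>\binom82$ intersecting pairs, so
$m\le7$. For $m=0,1,\dots,7$ we get $j\le0,0,1,3,3,2,2,2$ respectively.

Now $m(m-5)(m-6)\ge0$ always, and $j(7-3j)>0$ for $j=1,2$. If $j=3$, then
$m\in\{3,4\}$ and the summand in \eqref{final} is at least $8-6>0$. So every
summand is nonnegative, and is positive when $j>0$. By \eqref{sums}, this
proves the proposition.
\end{proof}

\begin{proposition}\label{p23}
We have $A(23,8,11)=1288$, and every $(23,8,11)$-code of this size is $G_1$ up
to a coordinate permutation.
\end{proposition}

\begin{proof}
Write $s:=|x\cap y|=(t+21)/4$ and take
\[
g:=s(s-3)(s-4)(s-5)=\tfrac1{256}(t+21)(t+9)(t+5)(t+1),
\]
which is positive. In falling factorials, $g=(s)_4-6(s)_3+18(s)_2-24(s)_1$.
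The mean of $(s)_k$ over $N\times N$ is $(11)_k^2/(23)_k$, so
\[
\langle g\rangle_N=\tfrac{47520}{161}-6\cdot\tfrac{14850}{161}
+18\cdot\tfrac{550}{23}-24\cdot\tfrac{121}{23}=\tfrac{1056}{23}.
\]
For any $(23,8,11)$-code $C$, Propositions \ref{lp} and~\ref{count} give
\begin{align*}
\tfrac{1056}{23}|C|\le|C|\langle g\rangle_C
&=3696+12(14a_8+3a_{10})-12a_{18}-24a_{20}\\
&\le59136=\tfrac{1056}{23}\cdot1288.
\end{align*}
Hence $|C|\le1288$.

If $|C|=1288$, then $a_{10}=a_{18}=a_{20}=0$, $a_8=330$, and $C$ has
strength~$4$. The equations $\langle t^k\rangle_C=\langle t^k\rangle_N$ for
$k=0,1,2,3$ form a Vandermonde system for the four remaining unknowns
$a_{12},a_{14},a_{16},a_{22}$. So all codes of size $1288$ have the same
distance distribution, which must be that of~$G_1$. In particular $4$ divides
every distance in~$C$, and Proposition~\ref{recognize} applies.
\end{proof}

\subsection{$A(24,8,12)$}

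This case, an ingredient of the proof in~\cite{bp}, now becomes a consequence.

\begin{proposition}
Every $(24,8,12)$-code of size $2576$ is, up to a coordinate permutation, the
set of words of weight $12$ in~$G$.
\end{proposition}

\begin{proof}
A coordinate lies in $1288$ code words on average, and in at most $1288$ by
Proposition~\ref{p23}. So it lies in exactly $1288$, and $4$ divides the
distance between any two of these. Disjoint code words have distance~$24$.
Thus the code lies in a doubly even self-dual code~$F$. It fills more than
half of~$F$, so each word of $F$ is a sum of two code words, and $F$ has
minimum distance~$8$.
\end{proof}

\subsection{$A(22,8,11)$ and $A(22,8,10)$}

Put $M_{11}:=672$ and $M_{10}:=616$.

\begin{proposition}\label{p22}
Let $w\in\{10,11\}$ and let $C$ be a $(22,8,w)$-code with $a_{14}=0$. Then
$|C|\le M_w$. If equality holds, then $C$ is the corresponding code $G_\pi$ up
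to a coordinate permutation.
\end{proposition}

\begin{proof}
Write $i:=d_H(x,y)/2=(22-t)/4$ and take $g:=(4-i)(6-i)(8-i)$. This is
positive, since
\[
64g=(t-6)(t+2)(t+10)=6K_3+12K_2+12K_1+12.
\]
We have $g=192-87(i)_1+15(i)_2-(i)_3$, and the mean of $(i)_k$ over
$N\times N$ is $(w)_k(22-w)_k/(22)_k$. This gives $\langle g\rangle_N=2/7$ for
$w=11$ and $\langle g\rangle_N=24/77$ for $w=10$, which is $192/M_w$ in both
cases. By Proposition~\ref{lp},
\[
192\,|C|/M_w\le192-3a_{10}+3a_{14}-15a_{18}-48a_{20}-105a_{22}.
\]
As $a_{14}=0$, we get $|C|\le M_w$. Equality forces strength~$3$ and
$a_{10}=a_{18}=a_{20}=a_{22}=0$, so Proposition~\ref{recognize} applies.
\end{proof}

To obtain uniqueness without the hypothesis on $a_{14}$, one needs the
following statement.
\begin{equation}\label{input}
\text{For $w\in\{10,11\}$, every $(22,8,w)$-code of size $M_w$ has $a_{14}=0$.}
\end{equation}
It is established in the appendix of~\cite{bp} by semidefinite programming on
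quadruples of words. We have no simpler proof of~\eqref{input}, and it is the
hardest computational step in~\cite{bp}.

\section{Unrestricted $(20,8)$-codes of size 256}

Two unrestricted codes are \emph{equivalent} if a coordinate permutation
followed by a translation maps one to the other. Call a $(20,8)$-code of size
$256$ \emph{divisible} if $4$ divides all its distances. Shortening $G$ four
times gives an example. The description by $16$ cosets in the next proposition
is due to~\cite{bp}. Our proof also provides the group action needed to count
the classes.

\begin{proposition}\label{boolean}
The equivalence classes of divisible codes correspond bijectively to the
orbits of $\mathrm{A\Gamma L}(2,4)$ on the functions $\F_4^2\to\F_2$, taken
modulo $\F_2$-affine functions.
\end{proposition}

\begin{proof}
Let $C$ be divisible, translated so that it contains the zero word. Apply
Proposition~\ref{lp} with $N=\F_2^{20}$ and
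\[
g:=(t-4)(t+4)(t+12)=6K_3+24K_2+42K_1+48.
\]
This gives $12288-3072a_{20}\ge256\cdot48=12288$. So $a_{20}=0$ and $C$ has
strength~$3$. Then $\langle t^2-16\rangle_C=4$ reads $384+128a_{16}=1024$, so
$a_{16}=5$.

The span $E$ of $C$ and $\one$ is doubly even of length~$20$, so its dimension
is at most~$9$. Hence $E$ is the disjoint union of $C$ and $\one+C$. For each
$x\in C$, the map $u\mapsto x+u+\one$ is therefore a bijection from the words
of weight $4$ in $E$ to the code words at distance $16$ from~$x$. So $E$ has
exactly five words $T_1,\dots,T_5$ of weight~$4$. They lie in $\one+C$, so
they are disjoint and partition the coordinates. Let $T$ be their span, and
let $D\subset T$ consist of the sums of an even number of them.

Under distance~$4$, each coset of $T$ in $E$ is a $5$-dimensional cube. The
code $C$ contains half of its vertices, no two adjacent, and so contains one
of its two bipartition classes. These classes are cosets of~$D$. Conversely,
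choosing one coset of $D$ in each of the $16$ cosets of $T$ always gives a
divisible code.

Next we determine~$E$. Let $H:=E/T\cong\F_2^4$, and let $V_i\cong\F_2^2$ be
the space of even subsets of $T_i$ modulo~$T_i$. Restriction embeds $H$ in
$V_1\oplus\dots\oplus V_5$. An element of $H$ with $k$ nonzero components has
a representative of weight $2k$. So $k$ is even, and $k\ne2$ because $T$
contains all words of $E$ of weight~$4$. Thus each nonzero element of $H$ lies
in exactly one of the kernels $H_i$ of the maps $H\to V_i$. These five kernels
have at least three nonzero elements each, hence exactly three, and
$H/H_i\cong V_i$.

Choose coordinates $(x,y)\in\F_2^2\times\F_2^2$ on $H$ in which $H_1,H_2,H_3$
are $x=0$, $y=0$, $y=x$. Then $H_4$ and $H_5$ are the graphs of the two
elements of order $3$ in $\mathrm{GL}(2,2)$. So $H=\F_4^2$, and the $H_i$ are
its five $\F_4$-lines. The permutations of $T_i$ induce all of
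$\mathrm{GL}(V_i)$. Consequently any linear isomorphism between two such
spaces $H$ that matches their kernels lifts to a coordinate permutation
between the codes~$E$. Thus $E$ is unique, and $\Aut(E)$ induces on $H$ the
full stabilizer $\Gamma=\Gamma\mathrm L(2,4)$ of the set of five lines.

Fix $E$ and write $E/D=H\oplus T/D=H\oplus\F_2$. The codes constructed above
are the graphs of the functions $f\colon H\to\F_2$. An equivalence between two
of them preserves $E=C\cup(\one+C)$, so it is composed of an element of
$\Aut(E)$ and a translation in~$E$. It acts as
\[
(h,b)\mapsto(\gamma h+a,\ b+\ell(h)),\qquad
\gamma\in\Gamma,\ a\in H,\ \ell\text{ affine},
\]
and all pairs $(\gamma,a)$ occur. With $(\gamma,a)$ trivial, translation by
$T_1$ gives $\ell=1$, and the three double transpositions of $T_i$ give the
three nonzero linear functions vanishing on~$H_i$. These span all affine
functions, so every $\ell$ occurs.
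\end{proof}

\begin{proposition}
Up to equivalence, there are exactly $15$ divisible codes.
\end{proposition}

\begin{proof}
We count the orbits in Proposition~\ref{boolean}. For $f\colon H\to\F_2$, put
$\varepsilon:=\sum_hf(h)\in\F_2$ and $v:=\sum_hf(h)h\in H$. By the duality of
the Reed--Muller codes of orders $1$ and $2$ and length~$16$, the function $f$
has degree at most $2$ if and only if $\varepsilon=0$ and $v=0$. Modulo affine
functions, a function $q$ of degree at most $2$ is the same as its alternating
form $B(x,y)=q(x+y)+q(x)+q(y)+q(0)$, which is unchanged by translations. Let
$\delta_a$ denote the indicator function of a point~$a$, and let
$\Tr\colon\F_4\to\F_2$ be the trace.

\emph{Case $\varepsilon=0$, $v=0$.} We count the $\Gamma$-orbits on the $64$
alternating $\F_2$-bilinear forms on~$H$. Each is uniquely of the shape
\[
B(x,y)=\Tr\bigl(c\det(x,y)+\eta(x,y)\bigr),
\]
with $c\in\F_4$ and $\eta$ a Hermitian form. Indeed, these $4\cdot16$ forms
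are alternating. They are distinct because the argument of $\Tr$ is
$\F_4$-linear in~$x$, and its two terms are linear and antilinear in~$y$. The
group $\Gamma$ preserves the rank of $\eta$ and whether $c=0$. Hermitian forms
are classified by their rank, and scalar matrices fix $\eta$ while permuting
the nonzero values of $c$ transitively. So there are $3\cdot2=6$ orbits.

\emph{Case $\varepsilon=1$.} Here $f=\delta_v+q$ with $\deg q\le2$, and $v$
transforms as a point under the affine group. After translating $v$ to~$0$, we
are again counting $\Gamma$-orbits of alternating forms. This gives $6$
orbits.

\emph{Case $\varepsilon=0$, $v\ne0$.} Here $f=\delta_0+\delta_v+q$ with
$\deg q\le2$, and translations leave $v$ unchanged. Translation by
$a\notin\{0,v\}$ adds to~$q$, modulo affine functions, the indicator function
of $\{0,v,a,a+v\}$, whose alternating form has this set as its radical. The
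seven forms so obtained, together with zero, are all eight forms with $v$ in
their radical. So the translation classes correspond to the pairs
$(v,\lambda)$, where $\lambda=B(v,\cdot)$ is an arbitrary linear function with
$\lambda(v)=0$.

Using $\Gamma$, take $v=(1,0)$. Then $\lambda(x,y)=\Tr(\alpha x+\beta y)$ with
$\alpha\in\F_2$ and $\beta\in\F_4$. The maps $(x,y)\mapsto(x+by,dy)$ with
$d\ne0$ fix $v$ and replace $\beta$ by $\alpha b+\beta d$. This leaves three
possibilities: $\lambda$ is zero, or is nonzero but vanishes on $\F_4v$, or
does not vanish on $\F_4v$. These properties are invariant under $\Gamma$, so
there are $3$ orbits.

In total there are $6+6+3=15$ orbits.
\end{proof}

\end{document}
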